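\documentclass[authoryear,nopreprintline]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
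\title{Exact conditions for the mean-field limit of multi-type birth-death processes with per-capita interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ensembles of multi-type birth-death processes in mean-field interaction have been proposed as a way to bring competition into phylodynamic models.
DeWitt, Evans, Hiesmayr and Hummel proved that such an ensemble has a deterministic limit when the effect of the field on a lineage is bounded, whatever the size of the lineage, and they asked what happens for rates that grow with the mean of the field.
Here, we answer this question and go on to treat fields that act on every individual.
In that setting the limit can fail to exist.
For four classes of Lipschitz interactions, we find an integral test on the initial distribution that is \emph{necessary and sufficient} for uniqueness and convergence throughout the class.
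For per-capita interactions the critical moment has order $2$ in general, and order $3/2$ when the field only rescales the rates.
A first moment suffices if the rates are Lipschitz both in the state of the lineage and for the Wasserstein distance, as they are in logistic models of carrying capacity.
Whenever these conditions hold, the histories of focal lineages converge in total variation.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Interacting multi-type birth-death processes}

A \emph{multi-type birth-death process} (MTBDP) records how many individuals of each of $D$ types are present in a lineage whose members divide, die and mutate.
Likelihood computations on phylogenetic trees usually need these individuals to behave independently.
To accommodate competition, for instance among B cells in a germinal center, \citet{DEHH} consider $N$ lineages whose rates depend on their own state $y\in\N_0^D$ and on the empirical distribution $\mu$ of all $N$ states.
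Their main result (Theorem~2.5 there) is that the empirical distribution converges to the unique solution of a nonlinear forward equation, provided that every birth, death and mutation rate $q$ satisfies
\begin{equation}\label{eq:old}
q(y,\mu)\le L(1+|y|),\qquad
|q(y,\mu)-q(y',\mu')|\le L\big(|y-y'|+\nm{\mu-\mu'}_{TV}\big).
\end{equation}

\subsection{Competition acts on individuals}

The basic model of carrying capacity gives type $i$ the death rate
\begin{equation}\label{eq:logistic}
d^i(y,\mu)=y_i\Big(c_i+\sum_{k=1}^D c_{ik}\sum_z z_k\,\mu(\{z\})\Big),
\end{equation}
as in Example~4.2 of \citet{DEHH}.
It violates \eqref{eq:old} in two ways.
First, large lineages contribute more to the field, and the mean is not continuous in total variation, even after it is capped.
Extending the theorem to rates that grow with the mean and are Lipschitz for the Wasserstein distance $W_1$ is posed as an open problem in Remark~2.2 of that paper.
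Second, large lineages respond more to the field, because of the factor $y_i$.

The second feature is the more serious one.
A tiny change in the field is enough to affect the largest lineages.
Their response changes the field by a larger amount, which affects somewhat smaller lineages, and so on.
If the initial sizes have a heavy tail, this cascade can come down from infinity in finite time and destroy the limit.

\subsection{The mean-field limit and the tail of the initial distribution}

We determine exactly which initial distributions rule out such a cascade.
The answer, Theorem~\ref{thm:main}, is an integral test on a truncated moment.
The test is automatically passed when the response to the field does not grow with the size of the lineage.
This recovers the theorem of \citet{DEHH} with fewer hypotheses, and it solves their open problem.
Theorem~\ref{thm:regular} covers \eqref{eq:logistic}, without truncation, for every initial distribution with a finite mean.

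Earlier results give sufficient conditions.
Single-type models were studied by \citet{FengZheng} and \citet{Thai}, and recently by \citet{WangZhao} and \citet{ChenJiZhou}.
The closest to the open problem is \citet{WangZhao}.
They take $D=1$, with a one-sided Lipschitz condition in the state and a $W_1$-Lipschitz constant that does not depend on the state.
They prove well-posedness under a first moment and, with further Lipschitz bounds, quantitative propagation of chaos under a second moment.
\citet{BL08,BL12} prove laws of large numbers in $\ell^1$ and weighted $\ell^1$ norms, with error bounds; the later paper requires the unbounded part of the drift to be linear in the measure.
For McKean--Vlasov equations with jumps, the globally Lipschitz theory is due to \citet{Graham} and \citet{ADF}.
\citet{Erny} allows Lipschitz constants that grow linearly with the state, using Osgood's lemma and an exponential moment.
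We know of no necessary and sufficient condition in this literature.

\subsection{Structure of the paper}

Section~\ref{sec:theory} defines the system and states the results, which are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:examples} treats special cases, including a failure of the limit for the classical linear birth-death process.
Section~\ref{sec:discussion} discusses related methods and the scope of the results.

\section{Theoretical results: an integral test for the mean-field limit}\label{sec:theory}

A lineage takes values in $E\coloneqq\N_0^D$.
We write $|y|$ for the $\ell^1$ norm and $\wt y\coloneqq1+|y|$.
For $p\ge0$ and a signed measure $\mu$ on $E$, set $\mu_y\coloneqq\mu(\{y\})$ and
\[
\nm\mu_p\coloneqq\sum_{y\in E}\wt y^p|\mu_y|.
\]
Let $\cP_p$ be the space of probability measures with $\nm\mu_p<\infty$, metrized by this norm.
Convergence in $\cP_p$ amounts to weak convergence together with convergence of the $p$th moment.
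The norm $\nm\cdot_0$ is twice the total variation norm, and the Wasserstein distance associated with $|\cdot|$ satisfies $W_1(\mu,\mu')\le\nm{\mu-\mu'}_1$.

Births, deaths and mutations are the jumps $\xi=e_i$, $\xi=-e_i$ and $\xi=e_k-e_i$ with $k\ne i$.
Their rates $b^i$, $d^i$ and $m^{i,k}$ are functions $E\times\cP_p\to\R_+$, which we denote collectively by $q_\xi$.
We require $q_\xi(y,\mu)=0$ if $y+\xi\notin E$.
The system $Z^N=(Z^N_1,\dots,Z^N_N)$ is the Markov chain on $E^N$ in which lineage $j$ jumps by $\xi$ at rate $q_\xi(Z^N_j(t),\Pi^N(t))$, where
\[
\Pi^N(t)\coloneqq\frac1N\sum_{j=1}^N\delta_{Z_j^N(t)}.
\]
The candidate limit is described by $v(0)=\nu$ and
\begin{equation}\label{eq:ode}
v_y'(t)=\sum_\xi\Big(v_{y-\xi}(t)\,q_\xi(y-\xi,v(t))-v_y(t)\,q_\xi(y,v(t))\Big),\qquad y\in E,
\end{equation}
where terms with $y-\xi\notin E$ are zero.
A \emph{solution} is a continuous $\cP_p$-valued function that satisfies \eqref{eq:ode}.

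Our assumptions have four parameters:
\[
p\ge0,\qquad a\in[0,1],\qquad \sigma\in\{\tfrac12,1\},\qquad \omega\in\{0,1\},
\]
with $p=1$ whenever $\omega=1$.
The last one selects the distance: $\dist_0(\mu,\mu')\coloneqq\nm{\mu-\mu'}_p$ and $\dist_1\coloneqq W_1$.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item\label{A1} There is a constant $L$ such that, for all $y\in E$ and $\mu\in\cP_p$,
\[
\sum_{i=1}^D b^i(y,\mu)\le L\big(\wt y+\nm\mu_{p\wedge1}\big).
\]
\item\label{A2} For each $R$ there is a constant $L_R$ such that, for all $\xi$, $y$ and all $\mu,\mu'\in\cP_p$ of norm at most $R$,
\[
\big|q_\xi(y,\mu)^\sigma-q_\xi(y,\mu')^\sigma\big|\le L_R\wt y^{\sigma a}\dist_\omega(\mu,\mu').
\]
If $\omega=1$, we also require $q_\xi(y,\mu)\le L_R\wt y$.
\end{enumerate}
\end{assumption}

\begin{remark}
No regularity in $y$ is assumed, and for $\omega=0$ the death and mutation rates may grow arbitrarily fast.
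The exponent $p$ measures how much a large lineage contributes to the field, and $a$ measures how much it responds.
A rate $y_i\,r(y,\mu)$, with $r$ Lipschitz in $\mu$ uniformly in $y$, satisfies the Lipschitz bound in \ref{A2} with $a=\sigma=1$.
If $r$ is bounded away from zero, it also satisfies the bound with $a=1$ and $\sigma=\frac12$.
\end{remark}

For $\nu\in\cP_p$ and $x\ge1$, define the truncated moment
\[
H(x)\coloneqq\sum_{y\in E}\nu_y\,\wt y^p\,\big(\wt y\wedge x\big)^{\sigma a}.
\]
We write $\mathbb D(\R_+,\cP_p)$ for the Skorohod space.

\begin{theorem}[Exact criterion for convergence]\label{thm:main}
Fix $D$, the parameters $(p,a,\sigma,\omega)$ and $\nu\in\cP_p$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The distribution $\nu$ satisfies
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\mathrm dx}{x\,H(x)^{1/(\sigma+\omega)}}=\infty.
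\end{equation}
\item For all rates satisfying Assumption~\ref{ass}, equation \eqref{eq:ode} has exactly one solution $v$ on $\R_+$ with $v(0)=\nu$.
\item For all rates satisfying Assumption~\ref{ass}, and all initial states such that $\nm{\Pi^N(0)-\nu}_p\to0$ in probability, $\Pi^N$ converges in distribution in $\mathbb D(\R_+,\cP_p)$.
\end{enumerate}
If they hold, then in the setting of \textup{(iii)}, for every $T>0$,
\begin{equation}\label{eq:conv}
\sup_{t\le T}\nm{\Pi^N(t)-v(t)}_p\xrightarrow{N\to\infty}0\quad\text{in probability.}
\end{equation}
\end{theorem}

When \eqref{eq:test} fails, our counterexamples have deterministic $\Pi^N(0)$, and their type-$i$ rates vanish when $y_i=0$.
For $\sigma=\frac12$, the field only multiplies their rates by factors between $\frac12$ and $\frac32$.

\begin{remark}\label{rem:cases}
The test \eqref{eq:test} holds whenever $\nu$ has a moment of order $p+\sigma a$. We single out four cases.
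\begin{enumerate}[label=(\alph*)]
\item For $p=a=\omega=0$ and $\sigma=1$, every $\nu$ passes.
This is Theorem~2.5 of \citet{DEHH}, without the Lipschitz condition in $y$ and without the growth bounds on deaths and mutations.
\item For $p=\sigma=1$ and $a=0$, every $\nu$ with a finite mean passes.
This includes the rates of their open problem, which grow linearly with $|y|$ and with the mean of $\mu$ and are Lipschitz for $W_1$.
\item For $p=\omega=0$ and $a=\sigma=1$, the test is equivalent to $\int^1\mathrm ds/(1-f(s))=\infty$, where $f(s)=\sum_y\nu_ys^{\wt y}$.
This is the condition for non-explosion of a Markov branching process with offspring generating function $f$ \citep[Chapter~V]{Harris}.
\item For per-capita interactions, $p=a=1$, suppose that $\nu(|y|=n)\asymp n^{-1-\alpha}(\log n)^\beta$ with $\alpha>1$.
Then \eqref{eq:test} holds in exactly the following cases.
\end{enumerate}
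\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & weighted total variation & Wasserstein distance\\ \hline
$\sigma=1$ & $\alpha>2$, or $\alpha=2$ and $\beta\le0$ & $\alpha>2$, or $\alpha=2$ and $\beta\le1$\\
$\sigma=\frac12$ & $\alpha>\frac32$, or $\alpha=\frac32$ and $\beta\le-\frac12$ & $\alpha>\frac32$, or $\alpha=\frac32$ and $\beta\le\frac12$
\end{tabular}
\end{center}
\end{remark}

For the Wasserstein distance, regularity in the state removes the need for a test.
We show in Section~\ref{sec:examples} that this is not so for weighted total variation.

\begin{theorem}[Rates that are Lipschitz in the state]\label{thm:regular}
Let $p=1$ and assume \ref{A1}.
Suppose that for each $R$ there is $L_R$ such that
\begin{equation}\label{eq:A3}
|q_\xi(y,\mu)-q_\xi(y',\mu')|\le L_R\big(|y-y'|+\wt y\,W_1(\mu,\mu')\big)
\end{equation}
for all $\xi,y,y'$ and all $\mu,\mu'\in\cP_1$ of norm at most $R$.
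Then \eqref{eq:ode} has exactly one solution for each $\nu\in\cP_1$, and \eqref{eq:conv} holds whenever $\nm{\Pi^N(0)-\nu}_1\to0$ in probability.
\end{theorem}

Finally, the weak convergence of focal lineages in Corollary~2.7 of \citet{DEHH} can be strengthened.

\begin{corollary}[Convergence of focal processes in total variation]\label{cor:focal}
Assume either Assumption~\ref{ass} and \eqref{eq:test}, or the hypotheses of Theorem~\ref{thm:regular}.
Let $Z^N(0)$ be exchangeable, with $\nm{\Pi^N(0)-\nu}_p\to0$ in probability.
For all $k$ and $T$, the law of $(Z^N_1,\dots,Z^N_k)$ on $[0,T]$ converges in total variation to that of $k$ independent MTBDPs with initial distribution $\nu$ and rates $q_\xi(\cdot,v(t))$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

We first collect estimates for one lineage in a prescribed field.
We then derive the main results from three propositions, on tightness, uniqueness and instability, and prove these in turn.
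The constants $c,C>0$ may change from line to line.

\subsection{A single lineage in a prescribed field}

Under \ref{A1} the total birth rate of the finite system is at most $2L\sum_j\wt{Z^N_j}$.
Thus $\sum_j\wt{Z^N_j}$ is dominated by a Yule process.
Since it has finite sublevel sets, the finite system does not explode.
Yule domination, which is also the main tool of \citet{DEHH}, applies in the same way to a single lineage.

Call time-dependent rates $q_\xi(t,y)$ on $[0,T]$ \emph{admissible} if they are continuous in $t$ and the total birth rate is at most $C_0\wt y$ for some $C_0$.
We construct the corresponding chain $X$ from independent unit Poisson random measures on $\R_+^2$, one for each $\xi$: a point $(t,z)$ causes a jump by $\xi$ if $z\le q_\xi(t,X_{t-})$.
Let $P_t(y,\cdot)$ be the law of $X_t$ given $X_0=y$.

\begin{lemma}\label{lem:linear}
For admissible rates, $X$ does not explode, and for $r\ge0$ and stopping times $\tau\le T$,
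\begin{equation}\label{eq:moment}
\E\Big[\sup_{\tau\le t\le T}\wt{X_t}^r\,\Big|\,\mathcal F_\tau\Big]\le C(r,C_0,T)\,\wt{X_\tau}^r.
\end{equation}
The only probability-valued solution of the forward equation of $X$ that starts from $\nu$ is $\sum_y\nu_yP_t(y,\cdot)$.
\end{lemma}

\begin{proof}
The process $\wt X$ is dominated by a Yule process of rate $C_0$.
Started from $n$, the value of the latter at time $T$ is a sum of $n$ independent geometric variables.
This gives non-explosion and \eqref{eq:moment}.
A nonnegative solution $v$ of the forward equation satisfies, with $\bar q=\sum_\xi q_\xi$,
\[
v_y(t)=\nu_ye^{-\int_0^t\bar q(r,y)\dd r}+\sum_\xi\int_0^tv_{y-\xi}(s)\,q_\xi(s,y-\xi)\,e^{-\int_s^t\bar q(r,y)\dd r}\dd s.
\]
By induction on $n$, $v_y(t)$ is at least the probability that $X_t=y$ and that at most $n$ jumps have occurred.
So $v(t)$ dominates the law of $X_t$, and both have mass one.
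\end{proof}

The next lemma starts from the usual bound on the Hellinger distance between jump processes \citep[cf.][Chapters~IV and~V]{JS}.

\begin{lemma}[Sensitivity to the field]\label{lem:compare}
Let $q$ and $\tilde q$ be admissible, with transition functions $P$ and $\tilde P$.
Let $\hat\E_y$ refer to the chain with rates $\sqrt{q_\xi\tilde q_\xi}$ started from $y$. Then
\begin{equation}\label{eq:hell}
\sum_z\Big(\sqrt{P_t(y,z)}-\sqrt{\tilde P_t(y,z)}\Big)^2
\le\hat\E_y\int_0^t\sum_\xi\big(\sqrt{q_\xi}-\sqrt{\tilde q_\xi}\big)^2(s,X_s)\dd s.
\end{equation}
If $|q_\xi^\sigma-\tilde q_\xi^\sigma|(s,z)\le\wt z^{\sigma a}\Delta(s)$ for all $\xi,s,z$, and $u(t)\coloneqq\big(\int_0^t\Delta(s)^{1/\sigma}\dd s\big)^\sigma$, then
\begin{equation}\label{eq:sens}
\nm{P_t(y,\cdot)-\tilde P_t(y,\cdot)}_p\le C\wt y^p\min\big\{1,\wt y^{\sigma a}u(t)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
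A path $x$ with jumps $\xi_1,\dots,\xi_n$ at times $s_1<\dots<s_n\le t$ has density
\[
f(x)=\prod_{l=1}^nq_{\xi_l}(s_l,x_{s_l-})\,\exp\Big(-\int_0^t\sum_\xi q_\xi(s,x_s)\dd s\Big).
\]
Define $\tilde f$ and $\hat f$ in the same way; the rates $\sqrt{q_\xi\tilde q_\xi}$ are admissible by the Cauchy--Schwarz inequality.
Then $(f\tilde f)^{1/2}=\hat fe^{-Y/2}$, where $Y$ is the integral in \eqref{eq:hell}.
Hence $\int(f^{1/2}-\tilde f^{1/2})^2=2\hat\E_y[1-e^{-Y/2}]\le\hat\E_yY$.
Passing to the time-$t$ marginals can only decrease the left-hand side, which proves \eqref{eq:hell}.

The bound $C\wt y^p$ in \eqref{eq:sens} follows from \eqref{eq:moment}.
For $\sigma=\frac12$, the right-hand side of \eqref{eq:hell} is at most $C\wt y^au(t)^2$.
Also $\sum_z\wt z^{2p}(P_t^{1/2}+\tilde P_t^{1/2})^2(y,z)\le C\wt y^{2p}$, so the Cauchy--Schwarz inequality gives \eqref{eq:sens}.

For $\sigma=1$, drive $X$ and $\tilde X$ by the same Poisson measures, and let $\tau$ be the first time they differ.
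Before $\tau$ they separate at rate $\sum_\xi|q_\xi-\tilde q_\xi|(s,X_s)$.
Applying \eqref{eq:moment} at $\tau\wedge T$ and then at $0$, we bound the left-hand side of \eqref{eq:sens} by
\begin{align*}
\E\big[\wt{X_t}^p+\wt{\tilde X_t}^p;\tau\le t\big]&\le C\,\E\big[\wt{X_{\tau-}}^p;\tau\le t\big]\\
&\le C\int_0^t\E\wt{X_s}^{p+a}\Delta(s)\dd s\le C\wt y^{p+a}u(t).\qedhere
\end{align*}
\end{proof}

\subsection{Proving the criterion via tightness, uniqueness and instability}

Each of \ref{A2} and \eqref{eq:A3} implies that the functions $q_\xi(y,\cdot)$ are continuous on $\cP_p$.

\begin{proposition}[Tightness]\label{prop:tight}
Assume \ref{A1} and that each $q_\xi(y,\cdot)$ is continuous.
If $\nm{\Pi^N(0)-\nu}_p\to0$ in probability, then $(\Pi^N)$ is tight in $\mathbb D(\R_+,\cP_p)$, and every limit point is almost surely a solution of \eqref{eq:ode} started from $\nu$.
\end{proposition}

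\begin{proposition}[Uniqueness]\label{prop:unique}
Assume either Assumption~\ref{ass} and \eqref{eq:test}, or the hypotheses of Theorem~\ref{thm:regular}.
Then on each interval $[0,T]$ there is at most one solution started from $\nu$.
\end{proposition}

We call the rates \emph{unstable at $\nu$} if there are $T,c_*>0$, a continuous function $\phi:\cP_p\to\R_+$, and sequences $\nu_n^+$ and $\nu_n^-$ converging to $\nu$ in $\cP_p$, with the following property.
Every solution started from some $\nu_n^+$ has $\phi(v(T))\ge c_*$, and every solution started from some $\nu_n^-$ has $\phi(v(T))=0$.

\begin{proposition}[Instability]\label{prop:unstable}
If \eqref{eq:test} fails, there are rates that satisfy Assumption~\ref{ass} and are unstable at $\nu$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}]
By the strong law of large numbers, each element of $\cP_p$ is a limit of $N$-point empirical measures.
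So Proposition~\ref{prop:tight} shows that solutions exist.
It also shows that uniqueness implies \eqref{eq:conv}, since Skorohod convergence to a continuous path is locally uniform.
With Proposition~\ref{prop:unique}, this proves Theorem~\ref{thm:regular} and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

It remains to show that instability contradicts (iii).
Start the finite system from empirical measures that converge to $\nu_n^+$.
Then $\P(\phi(\Pi^N(T))>2c_*/3)\to1$ by Proposition~\ref{prop:tight}.
For $\nu_n^-$ we get $\P(\phi(\Pi^N(T))<c_*/3)\to1$.
Use the sign $+$ for even $n$ and $-$ for odd $n$.
Choose $N_1<N_2<\cdots$ so that, for $N=N_n$, the initial measure is within $1/n$ of $\nu_n^\pm$ and the relevant probability exceeds $1-1/n$.
For all other $N$, use empirical measures that converge to $\nu$.
Then $\Pi^N(0)\to\nu$, but $\phi(\Pi^N(T))$ has no limit in distribution.
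Since all limit points of $(\Pi^N)$ are continuous, $\Pi^N$ does not converge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:focal}]
Let $X_j$ have rates $q_\xi(\cdot,v(t))$, start at $Z_j^N(0)$, and use the same Poisson measures as $Z_j^N$.
By exchangeability, the first $k$ initial states are a sample without replacement from $\Pi^N(0)$, so their law tends to $\nu^{\otimes k}$ in total variation.
Hence the law of $(X_1,\dots,X_k)$ tends in total variation to the claimed limit.
Stopping when $|X_j|$ exceeds $n$ or $\nm{\Pi^N-v}_p$ exceeds $\eps$, we see that $X_j$ and $Z_j^N$ differ on $[0,T]$ with probability at most
\[
\P\Big(\sup_{t\le T}|X_j(t)|>n\Big)+\P\Big(\sup_{t\le T}\nm{\Pi^N(t)-v(t)}_p>\eps\Big)
+T\sup\sum_\xi|q_\xi(y,\mu)-q_\xi(y,v(t))|.
\]
The last supremum is over $|y|\le n$, $t\le T$ and $\nm{\mu-v(t)}_p\le\eps$.
It tends to zero with $\eps$, because $v([0,T])$ is compact.
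Let $N\to\infty$, then $\eps\to0$, and then $n\to\infty$.
\end{proof}

\subsection{Tightness of the empirical measure process}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Fix $T,\eta>0$.
There is a compact set $\cK_0\subset\cP_p$ that contains $\Pi^N(0)$ with probability at least $1-\eta$ for every $N$.
We condition on an initial state for which this occurs.

Only births increase $\nm{\Pi^N}_p$.
By \ref{A1}, its drift in state $\mu$ is at most
\[
C\sum_y\mu_y\wt y^{p-1}\big(\wt y+\nm\mu_{p\wedge1}\big)\le2C\nm\mu_p.
\]
Here we used $\wt y^{p-1}\le1$ if $p\le1$, and $\nm\mu_{p-1}\nm\mu_1\le\nm\mu_p$ if $p>1$.
Thus $e^{-2Ct}\nm{\Pi^N(t)}_p$ is a nonnegative supermartingale.
We can therefore choose $R$, independent of $N$, such that the first time $\tau_R$ at which the norm exceeds $R$ satisfies $\P(\tau_R\le T)\le\eta$.

Next let $f_r(y)\coloneqq\wt y^p\min\{1,\wt y/r\}$.
A birth increases $f_r$ by at most $Cf_r(y)/\wt y$, uniformly in $r$.
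So $e^{-C_Rt}\,\Pi^N(t)(f_r)$, stopped at $\tau_R$, is a nonnegative supermartingale for some $C_R$ independent of $r$ and $N$.
By Dini's theorem, $\sup_{\mu\in\cK_0}\mu(f_r)\to0$ as $r\to\infty$.
Hence there are $r_n$ such that $\Pi^N(t)(f_{r_n})$ exceeds $1/n$ on $[0,T\wedge\tau_R]$ with probability at most $2^{-n}\eta$.
Altogether, with probability at least $1-3\eta$, the process stays during $[0,T]$ in the compact set
\[
\cK\coloneqq\{\mu\in\cP_p:\nm\mu_p\le R,\ \mu(f_{r_n})\le1/n\text{ for all }n\}.
\]

Write the right-hand side of \eqref{eq:ode} as $\Phi_y(v(t))$.
The function $\Phi_y$ is continuous, hence bounded on $\cK$.
The process
\[
\Pi^N_y(t)-\Pi^N_y(0)-\int_0^t\Phi_y(\Pi^N(s))\dd s,
\]
stopped when $\Pi^N$ leaves $\cK$, is a martingale with predictable quadratic variation $O(1/N)$ on $[0,T]$.
As $\eta$ is arbitrary, the unstopped process tends to zero uniformly on $[0,T]$, in probability.
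On $\cK$, distances are uniformly approximated by finitely many coordinates.
It follows that for every $\eps>0$,
\[
\lim_{\theta\downarrow0}\limsup_{N\to\infty}\P\Big(\sup_{s,t\le T,\,|t-s|\le\theta}\nm{\Pi^N(t)-\Pi^N(s)}_p>\eps\Big)=0.
\]
Compact containment and this estimate give tightness and continuity of all limit points \citep[Corollary~3.7.4 and Theorem~3.10.2]{EK}.
By continuity of $\Phi_y$, the limit points satisfy the integrated form of \eqref{eq:ode}.
\end{proof}

\subsection{Uniqueness for the nonlinear forward equation}

Set $\rho\coloneqq2^{\sigma a}$ if $a>0$, and $\rho\coloneqq2$ if $a=0$. Define
\[
\Psi(u)\coloneqq\sum_y\nu_y\wt y^p\min\{1,u\wt y^{\sigma a}\}.
\]
Then $\Psi(\rho^{-j})=\rho^{-j}H(2^j)$ and $H(2^j)\le H(2^{j+1})\le\rho H(2^j)$ for $j\ge0$.
Moreover, \eqref{eq:test} is equivalent to $\sum_jH(2^j)^{-1/(\sigma+\omega)}=\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
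Let $v$ and $\tilde v$ be solutions on $[0,T]$ started from $\nu$.
They are bounded in $\cP_p$, so the rates $q_\xi(y,v(t))$ and $q_\xi(y,\tilde v(t))$ are admissible.
By Lemma~\ref{lem:linear}, $v$ and $\tilde v$ are the marginal laws of the corresponding chains $X$ and $\tilde X$.

Under \eqref{eq:A3} we use an $L^1$ coupling in the manner of \citet{Graham}.
Give both chains the same initial state and the same Poisson measures.
Since $|\xi|\le2$, $\E\wt{X_s}\le C$ and $W_1(v(s),\tilde v(s))\le\E|X_s-\tilde X_s|$,
\[
\E|X_t-\tilde X_t|\le2\int_0^t\sum_\xi\E\big|q_\xi(X_s,v(s))-q_\xi(\tilde X_s,\tilde v(s))\big|\dd s
\le C\int_0^t\E|X_s-\tilde X_s|\dd s.
\]
Gronwall's lemma gives $v=\tilde v$.

Now assume Assumption~\ref{ass} and \eqref{eq:test}. Put
\[
\Delta(t)\coloneqq\dist_\omega(v(t),\tilde v(t)),\quad
u(t)\coloneqq\Big(\int_0^t\Delta(s)^{1/\sigma}\dd s\Big)^\sigma,\quad
U(t)\coloneqq\int_0^t\Psi(u(s))\dd s.
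\]
Averaging \eqref{eq:sens} over $\nu$ gives $\nm{v(t)-\tilde v(t)}_p\le C\Psi(u(t))$.

Suppose that $\omega=1$. Let $Q_s$ and $\tilde Q_s$ be the generators of the two chains, and let $f$ be $1$-Lipschitz.
For either value of $\sigma$, \ref{A2} gives $|Q_sf(y)|\le C\wt y$ and $|(Q_s-\tilde Q_s)f(y)|\le C\wt y\Delta(s)$.
Both chains make a finite expected number of jumps, so
\begin{align*}
(v(t)-\tilde v(t))(f)&=\int_0^t\Big[(v(s)-\tilde v(s))(Q_sf)+\tilde v(s)\big((Q_s-\tilde Q_s)f\big)\Big]\dd s\\
&\le C\int_0^t\nm{v(s)-\tilde v(s)}_1\dd s.
\end{align*}
Using Kantorovich duality in this case, we have shown that
\begin{equation}\label{eq:closed}
\Delta\le C\Psi(u)\quad\text{if }\omega=0,\qquad\qquad \Delta\le CU\quad\text{if }\omega=1.
\end{equation}

Let $u_j\coloneqq\rho^{-j}$, $\Lambda_j\coloneqq H(2^j)^{1/(\sigma+\omega)}$ and $U_j\coloneqq u_j\Lambda_j^\sigma$, so that $\Psi(u_j)=U_j\Lambda_j^\omega$.
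If $\omega=1$, then $\sigma/(\sigma+\omega)\le\frac12$, and therefore $U_{j+1}\le\rho^{-1/2}U_j$.
Let $t_j$ be the first time at which $u\ge u_j$ or $\omega U\ge U_j$.

If $v\ne\tilde v$, then $u(T)>0$, so $0\le t_{j+1}\le t_j\le T$ for all large $j$.
On $[0,t_j]$, \eqref{eq:closed} gives $\Delta\le CU_j$. Hence
\[
(u^{1/\sigma})'\le C\Lambda_ju_j^{1/\sigma},\qquad\text{and}\qquad U'\le\Lambda_jU_j\quad\text{if }\omega=1.
\]
During $[t_{j+1},t_j]$, either $u^{1/\sigma}$ increases by at least $(1-\rho^{-1})u_j^{1/\sigma}$, or $\omega=1$ and $U$ increases by at least $(1-\rho^{-1/2})U_j$.
In both cases $t_j-t_{j+1}\ge c/\Lambda_j$.
This contradicts $\sum_j1/\Lambda_j=\infty$.
\end{proof}

\subsection{Instability when the test fails}\label{sec:instability}

Suppose that \eqref{eq:test} fails. Then $a>0$ and $\nu$ has infinite support.
We construct rates in which lineages of size about $2^k$ amplify a scalar signal $\phi(\mu)$.
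We first fix the scales and reduce Proposition~\ref{prop:unstable} to one inequality.
We then verify that inequality separately for $\omega=0$ and $\omega=1$.

\paragraph{Initial data}
Choose $y^1,y^2,y^3$ in the support of $\nu$ with $|y^1|<|y^2|<|y^3|$.
For small $\eps$ of either sign, let
\[
\nu^\eps\coloneqq\nu+\eps(\delta_{y^1}-\delta_{y^2}).
\]

\paragraph{Thinning}
Given a summable sequence $x_k\ge0$, run through the indices with $x_k>0$ in order of decreasing $x_k$, and keep an index unless one of its neighbors has already been kept.
The resulting set $S$ has no two consecutive elements, and each $k$ with $x_k>0$ is within distance one of some $k'\in S$ with $x_{k'}\ge x_k$.

Apply this to $x_k=2^{pk}\nu(E_k)$, where $E_k\coloneqq\{y:2^k\le|y|<2^{k+1}\}$ for $k\ge0$.
Let $w_k\coloneqq x_k$ for $k\in S$, and $w_k\coloneqq0$ otherwise. Then
\[
h_j\coloneqq\sum_kw_k\rho^{k\wedge j}\asymp H(2^j),\qquad h_j\le h_{j+1}\le\rho h_j,\qquad h_j=o(\rho^j).
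\]

\paragraph{Scales}
Define
\[
\lambda_k\coloneqq\Big(\frac{h_k}{1200}\Big)^{1/(\sigma+\omega)},\qquad
M_k\coloneqq\Big(\frac{2^{ak}}{\lambda_k}\Big)^\sigma=\frac{\rho^k}{\lambda_k^\sigma},\qquad
s_k\coloneqq\frac{10^6}{\lambda_k}.
\]
Lineages in $E_k$ will respond on the time scale $1/\lambda_k$, and their response will saturate when the signal reaches $1/M_k$.
Since \eqref{eq:test} fails, $\sum_k1/\lambda_k<\infty$, and monotonicity then gives $\lambda_k/k\to\infty$.
Also $M_k\le M_{k+1}\le\rho M_k$ and $M_k\to\infty$.

Fix $k_0\ge6$ such that $2^{k_0-1}>|y^3|$, and such that $\lambda_k\ge1$ and $M_k\ge2$ for $k\ge k_0$.
Let $S_0\coloneqq S\cap[k_0,\infty)$.
For $k\in S_0$, let $G_k\coloneqq2$ if $\sigma=1$, and let $G_k$ be the largest power of two not exceeding $M_k$ if $\sigma=\frac12$.
With $\kappa_k\coloneqq\lambda_kG_k^2$ we have
\begin{equation}\label{eq:scales}
2\le G_k\le\min\{2^{k/2},2^k/\lambda_k\},\qquad \kappa_k\le2\cdot2^{ak},\qquad \kappa_k^\sigma M_k/G_k\le2\rho^k.
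\end{equation}

\paragraph{Form of the rates}
There are no mutations.
We specify total birth and death rates, and give type $i$ the fraction $y_i/|y|$ of each.
All unspecified rates are zero.
The field enters through
\[
\gamma_k(\mu)\coloneqq\min\{1,M_k\phi(\mu)\},
\]
where $\phi\ge0$ is Lipschitz for $\dist_\omega$.
Every total rate will either be independent of $\mu$ and at most $C\wt y$, or have the form
\[
\kappa_k\big(1+\zeta(y)\gamma_k(\mu)/G_k\big),\qquad|\zeta(y)|\le1,\quad 2^{k-1}\le|y|<2^{k+1}.
\]
By \eqref{eq:scales}, such rates satisfy Assumption~\ref{ass}.

Put $t_*\coloneqq1-\omega$, $T\coloneqq t_*+\frac1{16}$ and $I_j\coloneqq\{k:h_k\ge h_j/2\}$.
For $k\in I_j$ we have $\lambda_k\ge\lambda_j/4$, and $I_j\subset[k_0,\infty)$ for large $j$.
Note also that
\begin{equation}\label{eq:gamma}
\phi(\mu)\ge1/M_j\quad\Longrightarrow\quad\gamma_k(\mu)\ge\rho^{(k\wedge j)-j}.
\end{equation}

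\begin{lemma}[Amplification]\label{lem:amp}
There are rates of the above form such that every solution $v$ started from $\nu^\eps$ has the following properties.
If $\eps<0$, then $\phi(v)=0$ on $[0,T]$.
If $\eps>0$, then $\phi(v)\ge\eps$ on $[0,T]$.
If moreover $I_j\subset[k_0,\infty)$, and $\phi(v)\ge1/M_j$ on an interval $[t-s_j,t]\subset[t_*,T]$, then
\begin{equation}\label{eq:amp}
\phi(v(t))\ge\frac1{200\lambda_j^\omega}\sum_{k\in I_j}w_k\rho^{(k\wedge j)-j}-Ce^{-c\lambda_j}.
\end{equation}
The constants $c$ and $C$ do not depend on $\eps$, $v$, $j$ or $t$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
For large $j$, the complement of $I_j$ is a set $\{0,\dots,l\}$ with $l<j$, and $\sum_{k\le l}w_k\rho^k\le h_l<h_j/2$.
So the sum in \eqref{eq:amp} is at least $\rho^{-j}h_j/2=600\lambda_j^\omega/M_j$.
Since $M_j\le\rho^j$ and $\lambda_j/j\to\infty$, there is $j_0$ such that, for $j>j_0$, the right-hand side of \eqref{eq:amp} is at least
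\[
\frac3{M_j}-Ce^{-c\lambda_j}\ge\frac2{M_j}\ge\frac1{M_{j-1}}.
\]
Increase $j_0$ so that $\sum_{j>j_0}s_j\le\frac1{16}$.

Let $\eps>0$.
For some $j>j_0$ we have $\phi(v)\ge\eps\ge1/M_j$ on $[t_*,T]$.
Whenever $j>j_0$ and $\phi(v)\ge1/M_j$ on $[t,T]\subset[t_*,T]$, we obtain $\phi(v)\ge1/M_{j-1}$ on $[t+s_j,T]$.
Downward induction gives $\phi(v(T))\ge1/M_{j_0}$, and this bound does not depend on $\eps$.
For $\eps<0$ we have $\phi(v(T))=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp} for $\omega=0$]
Here the signal is the amplitude of an oscillation in the distribution of sizes.
For $k\in S_0$ and $y\in E_k$, let $\theta_k\coloneqq\pi/G_k$ and $x(y)\coloneqq\theta_k(|y|+\frac12)+\psi_k$.
The phase $\psi_k\in\{0,\pi\}$ is chosen so that $F_k(\nu)\le0$, where
\[
F_k(\mu)\coloneqq2^{pk}\sum_{y\in E_k}\mu_y\cos x(y).
\]
The function
\[
\phi(\mu)\coloneqq\Big(\mu_{y^1}-\nu_{y^1}+\sum_{k\in S_0}F_k(\mu)^+\Big)^+
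\]
is $1$-Lipschitz for $\nm\cdot_p$.
On $E_k$, let the total birth and death rates be, respectively,
\[
\kappa_k\Big(1-\frac{\gamma_k}{2G_k}\sin x(y)\Big)\qquad\text{and}\qquad\kappa_k\Big(1+\frac{\gamma_k}{2G_k}\sin x(y)\Big),
\]
except that jumps out of $E_k$ are suppressed.
The masses of $y^1$ and of each $E_k$ are then conserved.

Since $G_k$ divides $2^k$, the suppressed jumps would not change $\cos x$ or $\cos2x$ if the formula for $x$ were extended beyond $E_k$.
So throughout $E_k$ the generator $Q$ satisfies
\begin{align*}
Q\cos x&=-\alpha_k\cos x+\frac{\kappa_k\gamma_k}{G_k}\sin\theta_k\,\sin^2x,
&\alpha_k&\coloneqq2\kappa_k(1-\cos\theta_k),\\
Q\cos2x&=-\alpha_k'\cos2x+\frac{\kappa_k\gamma_k}{G_k}\sin2\theta_k\,\sin x\,\sin2x,
&\alpha_k'&\coloneqq4\kappa_k\sin^2\theta_k.
\end{align*}
We have $4\lambda_k\le\alpha_k\le10\lambda_k$ and $\sin\theta_k\ge2/G_k$.
In particular $\alpha_k'\ge16$, and $Q\cos2x\le-\alpha_k'(\cos2x-\frac14)$.
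Thus for $t\ge1$ the $v(t)$-average of $\cos2x$ over $E_k$ is at most $\frac12$, and that of $\sin^2x$ is at least $\frac14$.
Consequently
\begin{equation}\label{eq:Fk}
\frac{\mathrm d}{\mathrm dt}F_k(v(t))\ge-\alpha_kF_k(v(t))+\tfrac12\lambda_kw_k\,\gamma_k(v(t))\,\mathbf 1_{\{t\ge1\}}.
\end{equation}

Let $\eps<0$.
As long as $\phi(v)$ has remained zero, $F_k(v(t))=e^{-\alpha_kt}F_k(\nu)\le0$, so the expression inside the outer positive part in $\phi$ equals $\eps$.
By continuity, this expression never reaches zero.

Let $\eps>0$. Then $\phi(v)=\eps+\sum_kF_k(v)^+$.
For $k\in I_j\cap S_0$ we have $\alpha_k\ge\lambda_j$ and $F_k(\nu)\ge-w_k$.
Integrating \eqref{eq:Fk} and using \eqref{eq:gamma}, we find
\[
F_k(v(t))\ge-w_ke^{-\lambda_j}+\frac{1-e^{-1}}{20}\,w_k\rho^{(k\wedge j)-j}.
\]
Summing over these $k$ gives \eqref{eq:amp}.
\end{proof}

Rapid oscillations are almost invisible to $W_1$.
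For $\omega=1$ we therefore convert the signal into a change of speed, using an auxiliary chain.
Fix $k\in S_0$, and drop it from $\lambda_k$, $G_k$ and $\kappa_k$.
Divide $\Z$ periodically into alternating \emph{gates} of $G$ sites and \emph{tracks} of $\lceil2^k/\lambda\rceil$ sites, in such a way that $2^{k+1}-1$ lies on a track.
The period $\ell$ is at least $2^k/\lambda$.
On a track, the chain $Y$ steps down at rate $2^k$ and never steps up.
In a gate, it steps down at rate $\kappa(1+\gamma/G)$, and it steps up at rate $\kappa$ except from the top site.
Write $\E^\gamma_n$ for expectation when $Y_0=n$.

\begin{lemma}[Change of speed]\label{lem:speed}
For constant $\gamma\in[0,1]$, $n\in\Z$ and $\lambda s\ge10^6/4$,
\[
\E^0_nY_s-\E^\gamma_nY_s\ge2^k\gamma s/200.
\]
\end{lemma}

\begin{proof}
Define $\tau_\gamma(n)\coloneqq2^{-k}$ on tracks, and $\tau_\gamma(n)\coloneqq\kappa^{-1}\sum_{l=1}^i(1+\gamma/G)^{-l}$ at the $i$th site from the top of a gate.
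This is the mean passage time from $n$ to $n-1$.
Let $\bar\tau_\gamma$ be its sum over a period.
For $l\le G$ we have
\[
\frac{l\gamma}{2G}\le1-(1+\gamma/G)^{-l}\le\frac{l\gamma}G,
\qquad\text{and}\qquad\frac{G^3}6\le\sum_{i=1}^G\sum_{l=1}^il\le G^3.
\]
Since $\kappa=\lambda G^2$, we obtain
\[
\frac1\lambda\le\bar\tau_\gamma\le\frac3\lambda,\qquad
\frac\gamma{12\lambda}\le\bar\tau_0-\bar\tau_\gamma\le\frac\gamma\lambda.
\]
So the speeds $V_\gamma\coloneqq\ell/\bar\tau_\gamma$ satisfy $V_\gamma-V_0\ge\ell\gamma\lambda/108$.

Define $g_\gamma$ by $g_\gamma(0)=0$ and $g_\gamma(n)-g_\gamma(n-1)=V_\gamma\tau_\gamma(n)$.
The generator of $Y$ maps $g_\gamma$ to the constant $-V_\gamma$.
The function $\chi_\gamma(n)\coloneqq g_\gamma(n)-n$ is periodic with $|\chi_\gamma|\le\ell$, and
\[
\E_n^\gamma Y_s=n-V_\gamma s+\chi_\gamma(n)-\E_n^\gamma\chi_\gamma(Y_s).
\]
Summing increments over a period, and using $\tau_\gamma\le\tau_0$, gives
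\[
|\chi_\gamma-\chi_0|\le(V_\gamma-V_0)\bar\tau_\gamma+V_0(\bar\tau_0-\bar\tau_\gamma)=2V_0(\bar\tau_0-\bar\tau_\gamma)\le2\ell\gamma.
\]
The proof of \eqref{eq:hell} applies to $Y$, whose rates are bounded, and the integrand there is at most $\kappa\gamma^2/(4G^2)=\lambda\gamma^2/4$.
By the Cauchy--Schwarz inequality, the two laws of $Y_s$ are within $\gamma\sqrt{\lambda s}$ in $\ell^1$.
Hence $|\E_n^\gamma\chi_0(Y_s)-\E^0_n\chi_0(Y_s)|\le\ell\gamma\sqrt{\lambda s}$. Combining these estimates,
\[
\E^0_nY_s-\E^\gamma_nY_s\ge\ell\gamma\Big(\frac{\lambda s}{108}-4-\sqrt{\lambda s}\Big)\ge\frac{\ell\gamma\lambda s}{200}\ge\frac{2^k\gamma s}{200}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp} for $\omega=1$]
The intervals $[2^{k-1},2^{k+1})$, $k\in S_0$, are disjoint.
On the $k$th interval, let the size $|y|$ move as $Y$ does with $\gamma=\gamma_k(\mu)$, except that it is absorbed at $2^{k-1}$.
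It cannot leave the interval.

Give the state $y^3$ total death rate one.
Its mass at time $t$ is $\nu_{y^3}e^{-t}$ along every solution from $\nu^\eps$, so it serves as a clock.
Let $\vartheta(\mu)$ be $\log(\nu_{y^3}/\mu_{y^3})$, clipped to $[0,T]$.
This function is Lipschitz for $W_1$, and $\vartheta(v(t))=t$ on $[0,T]$.

Let $A(\mu)\coloneqq\sum_y|y|\mu_y$.
Let $X^0$ be the lineage obtained by setting all $\gamma_k$ to zero, and let $A^0(t)$ be its mean size when it starts from $\nu$.
The function $A^0$ is Lipschitz on $[0,T]$, because all rates are at most $C\wt y$. So
\[
\phi(\mu)\coloneqq\big(A^0(\vartheta(\mu))-A(\mu)\big)^+
\]
is Lipschitz for $W_1$.
If $X$ is the lineage in the field $v$, then by Lemma~\ref{lem:linear}, for $t\le T$,
\begin{equation}\label{eq:deficit}
A^0(t)-A(v(t))=\eps\big(|y^2|-|y^1|\big)+\sum_y\nu_y\big(\E_y|X^0_t|-\E_y|X_t|\big).
\end{equation}
The sum vanishes as long as $\phi(v)$ has remained zero, which settles the case $\eps<0$ as before.
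Raising the death rates of a nearest-neighbor chain makes it stochastically smaller.
So every term of the sum is nonnegative, and $\phi(v)\ge\eps$ if $\eps>0$.

To prove \eqref{eq:amp}, fix $k\in I_j\cap S_0$ and $y\in E_k$.
We first remove the absorption.
Whatever the function $\gamma(\cdot)$, the number of steps that $Y$ takes from track sites by time $T=\frac1{16}$ is dominated by a Poisson variable $J$ of mean $2^{k-4}$.
Tracks are at least as long as gates, so $\sup_{t\le T}|Y_t-Y_0|\le2J+G_k$.
As $G_k\le2^{k-3}$, reaching $2^{k-1}$ from $|y|\ge2^k$ requires $J\ge3\E J$.
Absorption therefore changes each expectation in \eqref{eq:deficit} by at most
\[
2\,\E[2J+G_k;\,J\ge3\E J]\le Ce^{-c2^k}.
\]
This is of the form $Ce^{-c\lambda_j}$, because $2^k\ge\lambda_k\ge\lambda_j/4$.

For the unabsorbed chain, replace $\gamma_k(v(\cdot))$ by zero before time $t-s_j$, and by $\rho^{(k\wedge j)-j}$ afterwards.
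By \eqref{eq:gamma} and monotonicity, this can only increase the mean of $Y_t$.
The Markov property at time $t-s_j$ and Lemma~\ref{lem:speed} now give
\[
\E_y|X^0_t|-\E_y|X_t|\ge\frac{2^k\rho^{(k\wedge j)-j}s_j}{200}-Ce^{-c\lambda_j}.
\]
Since $s_j\ge1/\lambda_j$ and $2^k\nu(E_k)=w_k$, inserting this into \eqref{eq:deficit} proves \eqref{eq:amp}.
\end{proof}

\section{Special cases: rates that are regular in the state}\label{sec:examples}

\subsection{Moment-mediated interactions}

\begin{example}[Carrying capacity without truncation]
Let $r(\mu)\coloneqq\sum_yy\mu_y$, and consider
\[
b^i=y_i\,\beta_i(r(\mu)),\qquad d^i=y_i\,\eta_i(r(\mu)),\qquad m^{i,k}=y_i\,\Gamma_{ik}(r(\mu)).
\]
Suppose that $\beta_i$, $\eta_i$ and $\Gamma_{ik}$ are nonnegative and locally Lipschitz on $\R_+^D$, and that the $\beta_i$ are bounded.
This includes \eqref{eq:logistic}.
Since $|r(\mu)-r(\mu')|\le W_1(\mu,\mu')$, Theorem~\ref{thm:regular} and Corollary~\ref{cor:focal} apply to every $\nu$ with a finite mean.
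The mean $r(t)$ of the limit solves
\[
r_i'=\big(\beta_i(r)-\eta_i(r)\big)r_i+\sum_{k\ne i}\big(\Gamma_{ki}(r)r_k-\Gamma_{ik}(r)r_i\big),
\]
in agreement with the limit theorem of \citet{Kurtz} for the aggregated counts.

The sampled phylogeny of a lineage is obtained from its path of counts by assigning each event to a uniformly chosen individual of the right type, and then sampling and pruning.
This operation does not depend on $N$, and it cannot increase total variation distance.
So the law of the observed tree converges in total variation to its law under the mean-field model.
\end{example}

\subsection{Interactions through the full distribution}

The rates of \S\ref{sec:instability} vary irregularly with $y$.
The next two examples show that, for $\omega=0$, requiring linear growth and Lipschitz continuity in $y$ would not lower the critical moment $p+\sigma a$ for per-capita interactions.

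\begin{example}[Bounded death rates]
Let $\sigma=1$ and $\omega=0$, and suppose that \eqref{eq:test} fails, so that $\int_0^1\mathrm du/\Psi(u)<\infty$.
Write $\mu[n]\coloneqq\mu(|y|=n)$, and take $\nu^\eps$ as in \S\ref{sec:instability}.
Let $S$ be obtained by thinning the sequence $\nu[n]$, $n>|y^3|$.
Give the states of size $n\in S$ the total death rate $\min\{1,(1+n)^a\phi(\mu)\}$, where
\[
\phi(\mu)\coloneqq\Big(\mu_{y^1}-\nu_{y^1}+\sum_{n\in S}(1+n)^p\big(\nu[n]-\mu[n]\big)\Big)^+,
\]
and set all other rates to zero.
These rates satisfy Assumption~\ref{ass}.
They are bounded by one, and hence Lipschitz in $y$.

Solutions from $\nu^\eps$ with $\eps<0$ are constant.
For $\eps>0$, no mass enters the sizes in $S$, and $v(t)[n]\ge e^{-t}\nu[n]$.
Thus $\frac{\mathrm d}{\mathrm dt}\phi(v)\ge c\Psi(\phi(v))$ on $[0,1]$, which gives $\int_0^{\phi(v(1))}\mathrm du/\Psi(u)\ge c$ uniformly in $\eps$.
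So the rates are unstable at $\nu$.
\end{example}

\begin{example}[The linear birth-death process]
Let $D=1$ and $p\ge0$.
We construct $\nu$ with finite moments of all orders below $p+\frac12$, and a Lipschitz function $\phi:\cP_p\to[0,1]$, such that the rates
\[
b(y,\mu)=y\,(1+\phi(\mu)),\qquad d(y,\mu)=y
\]
are unstable at $\nu$.
Take $T=\frac14$ and a large $k_0\ge256$.
For $k\ge k_0$, let $\nu$ have an atom of mass $c_k\coloneqq k^22^{-k}n_k^{-p}$ at $n_k\coloneqq4^k$, and put the remaining mass at $0$. Set
\[
B_k\coloneqq[n_k+4\sqrt{n_k},\,2n_k],\qquad
\phi(\mu)\coloneqq\min\Big\{1,\sum_{k\ge k_0}n_k^p\big(\mu(B_k)-c_k/4\big)^+\Big\}.
\]
In any field and for $t\le T$, a lineage started from $n$ has mean $n\exp(\int_0^t\phi)\le1.3\,n$ and variance at most $3te^{2t}n\le2n$.

First consider the flow from $\nu$ with $\phi$ replaced by zero.
By Chebyshev's inequality, the atom at $n_k$ contributes at most $c_k/8$ to $B_k$, and the larger atoms contribute at most $\sum_{l>k}8c_l/n_l=o(c_k)$.
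The smaller atoms contribute at most $e^{-cn_k}=o(c_k)$, by Yule domination and a Chernoff bound.
So $\phi$ vanishes along this flow on $[0,T]$.
The same holds for the flow from $\nu_m^-$, which is obtained by moving all atoms with $k>m$ to $0$.
Since $\nu_m^-$ has finite support, Proposition~\ref{prop:unique} shows that this flow is the only solution from $\nu_m^-$ on $[0,T]$.

Next obtain $\nu_m^+$ by moving the atom at $n_m$ to $5n_m/4$.
In any field, at least half of that atom lies in $B_m$ at each time $t\le T$.
So $\phi(v)\ge\phi_m$ on $[0,T]$, where $\phi_k\coloneqq k^22^{-k-2}$.
Suppose that $k_0<k\le m$ and $\phi(v)\ge\phi_k$ on $[t,T]$.
From time $t+64/k^2$ on, a lineage started from $n=n_{k-1}$ has mean between $n+8\sqrt n$ and $1.3\,n$.
It then lies in $B_{k-1}$ with probability at least $\frac78$, and so $\phi(v)\ge\phi_{k-1}$.
As $\sum_{k>k_0}64/k^2\le T$, we conclude that $\phi(v(T))\ge\phi_{k_0}$.
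Finally, $\nu_m^\pm\to\nu$ in $\cP_p$.
\end{example}

\section{Discussion}\label{sec:discussion}

A Gronwall estimate in a weighted norm gives uniqueness under a moment of order $p+a$.
Arguments of that kind are familiar from kinetic equations \citep{Norris,Kolokoltsov}.
The gain from $p+a$ to $p+a/2$ comes from demographic noise.
A lineage that makes about $n$ jumps can only detect relative changes of order $n^{-1/2}$ in its rates, whereas a lineage at rest can detect a per-capita rate of order $n^{-1}$.
Our use of a change of measure to exploit this follows the treatment of McKean--Vlasov diffusions by \citet{MV} and \citet{Lacker}.
For diffusions, examples of non-uniqueness go back to \citet{Scheutzow}; see also \citet{MRS} for uniqueness in weighted metrics and further counterexamples.
The power $1/(\sigma+\omega)$ in \eqref{eq:test} reflects the response of a large lineage to a weak signal of duration $s$.
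Its law changes in total variation in proportion to $s^\sigma$, and turning that change into a displacement costs a further factor $s$.

Theorem~\ref{thm:main} characterizes the initial distributions that are safe for a whole class of rates.
A particular model may well converge when \eqref{eq:test} fails, as Theorem~\ref{thm:regular} shows.
Our counterexamples use specially chosen approximations of $\nu$, and we have not determined what happens to them under independent sampling from $\nu$.
Nor have we studied the speed of convergence.

For phylodynamic applications, in which each lineage typically starts from a single cell, the test is always passed.
The mean-field description of focal lineages is then valid in total variation for every model that satisfies Assumption~\ref{ass}.

\end{document}
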